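# A short proof of the existence and linear stability of large quasi-periodic traveling waves in forced rotating fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bianchini, Franzoi, Montalto and Terracina constructed large quasi-periodic traveling waves for the forced β-plane equation on $\mathbb T^2$, and proved their linear stability for even forces. Their proof runs two KAM iterations and a normal form procedure inside every step of a Nash–Moser iteration. We prove the whole theorem with a single Newton iteration, whose step is given by explicit formulas in Lagrangian coordinates. The proof is self-contained.

## 1. Introduction

Fix $\nu\ge2$ and $\bar\jmath_1,\dots,\bar\jmath_\nu\in\mathbb Z^2$, and put $\pi x=(\bar\jmath_1\cdot x,\dots,\bar\jmath_\nu\cdot x)$. A *wave* is a smooth function on $\mathbb T^\nu\times\mathbb T^2$ of the form $a(\varphi,x)=\breve a(\varphi-\pi x)$.

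The operators $\nabla$, $\operatorname{div}$ and $\Delta$ act in $x$. Let $P$ be the projection onto functions of zero $x$-mean, and set
$$G=(-\Delta)^{-1}P,\qquad \nabla^\perp=(-\partial_2,\partial_1),\qquad \{a,a'\}=\nabla^\perp a\cdot\nabla a'.$$
The forced β-plane equation is
$$\partial_tv+\{Gv,\;v+\beta x_2\}=\lambda^\alpha f(\lambda\omega t,x).\tag{1}$$
The bracket equals $u\cdot\nabla v+\beta\,\partial_1Gv$, where $u=\nabla^\perp Gv$ is the velocity. The frequency $\omega$ ranges over $\Omega=\{\omega\in\mathbb R^\nu:1\le|\omega|\le2\}$.

**Theorem.** *Fix $\beta\in\mathbb R$, $\alpha\in(1,2)$, $s\ge1$ and a real wave $f\ne0$ of zero $x$-mean. There are $\kappa,\gamma_0\in(0,1)$ and $C>0$ with the following property. If $\lambda^{-\kappa}\le\gamma\le\gamma_0$, there is a compact set $\Omega_{\lambda,\gamma}\subset\Omega$ of Diophantine vectors, with $|\Omega\setminus\Omega_{\lambda,\gamma}|\le C\gamma$, such that for every $\omega\in\Omega_{\lambda,\gamma}$:*

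**(a)** *There is a real wave $v$ of zero $x$-mean such that $v(\lambda\omega t,x)$ solves (1), and*
$$C^{-1}\lambda^{\alpha-1}\le\|v\|_{H^s(\mathbb T^{\nu+2})}\le C\gamma^{-1}\lambda^{\alpha-1}.$$

**(b)** *A substitution $\eta=\Phi(\lambda\omega t)\zeta$ reduces the linearization of (1) at this solution to $\partial_t\zeta+\lambda\mu\zeta=0$, where $\mu$ is a time-independent Fourier multiplier. The operators $\Phi(\varphi)^{\pm1}$ map waves to waves. They are bounded, uniformly in $\varphi$, on each zero-mean Sobolev space $H^r_0(\mathbb T^2)$, $r\ge0$.*

**(c)** *If $f$ is even in $(\varphi,x)$, then $v$ is odd and the eigenvalues of $\mu$ are purely imaginary. So the solution is linearly stable: its Floquet exponents are purely imaginary, and $\sup_t\|\eta(t)\|_{H^r}\lesssim_r\|\eta(0)\|_{H^r}$.*

Take $\gamma=\min(\gamma_0,\lambda^{-\mathtt c})$ with $0<\mathtt c\le\kappa$ arbitrarily small. This gives the main theorem of [1]: a frequency set of asymptotically full measure, the bounds $\lambda^{\alpha-1}\lesssim\|v\|_{H^s}\lesssim\lambda^{\alpha-1+\mathtt c}$, and linear stability. The statement above is slightly stronger. The solutions are $C^\infty$, and for fixed $\gamma$ their size is exactly of order $\lambda^{\alpha-1}$.

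### Previous work

The proof in [1], which builds on [2], first constructs an approximate solution of high order and then starts a Nash–Moser iteration. Each step of that iteration uses:

- a KAM iteration to straighten the transport term;
- a finite normal form to make the remainder small and strongly smoothing;
- a second KAM iteration to diagonalize the result.

The measure estimate then compares these reductions at successive approximate solutions.

I know of no other proof. Feola, Franzoi and Montalto [3] quote the theorem and follow its reduction scheme to prove long-time nonlinear stability. Geng and Zhou [4] treat a related autonomous equation, again by straightening, KAM diagonalization and Nash–Moser iteration. Alazard and Shao [5] give a paradifferential alternative to such schemes for other forced equations.

### What is new

The contribution is the proof. After a rescaling that makes the force small, it rests on three points.

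1. **The particle map and the Floquet transformation are unknowns**, corrected together with the solution. There is no transport term to straighten and no inner iteration.
2. **One family of small divisors suffices, with bounds uniform in the spatial frequency.** No smoothing normal form is needed, and all operators lie in one algebra.
3. **Each step discards a new set of frequencies**, of measure $O(1/N)$ at Fourier scale $N$. Nonresonance conditions at different steps are never compared.

Several ingredients are borrowed. The use of momentum conservation to make time averages diagonal, and the Neumann inversion of the transformed Laplacian, are taken from [1]. Newton's method with smoothing and approximate inverses is due to Moser [6] and Zehnder [7]. Correcting a torus and its Floquet transformation together is standard in finite dimensions; see [8]. Using eigenvalue asymptotics to discard all but finitely many resonances is classical [9], and is also done in [1, 4]. No result from these papers is used below.

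## 2. An algebra of operators

Write $D=\omega\cdot\partial_\varphi$. For $\ell\in\mathbb Z^\nu$ put
$$e_\ell=e^{i\ell\cdot(\varphi-\pi x)}=e^{i\ell\cdot\varphi+ij_\ell\cdot x},\qquad j_\ell=-\pi^\top\ell .$$
All objects depend on $\omega$ in a compact set $\mathcal O\subset\Omega$. For a function $z$ on $\mathcal O$, let $|z|_{\mathcal O}=\sup|z|+\operatorname{Lip}z$. This norm is submultiplicative.

We consider $\varphi$-dependent operators $T=\sum_\ell e_\ell T_\ell$, where $T_\ell$ is a Fourier multiplier on $\mathbb T^2$ with symbol $T_\ell(k)$. Set
$$\|T\|_s=\sum_\ell(1+|\ell|)^s\sup_{k\in\mathbb Z^2}|T_\ell(k)|_{\mathcal O}.$$
A wave $a=\sum a_\ell e_\ell$ is the special case of constant symbols. Norms of vectors and tuples are sums over components.

The $\varphi$-average $\langle T\rangle=T_0$ is a Fourier multiplier. We write $DT=\sum i(\omega\cdot\ell)e_\ell T_\ell$. We say that $T$ has *degree at most $N$* if $T_\ell=0$ whenever $1+|\ell|>N$.

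In Sections 2–5, constants may depend on $\nu,\pi,f$ and on their subscripts, but on nothing else.

**Products.** We have
$$(TT')_\ell(k)=\sum_{\ell'+\ell''=\ell}T_{\ell'}(k+j_{\ell''})\,T'_{\ell''}(k).\tag{2}$$
Hence each $\|\cdot\|_s$ is a Banach algebra norm, and
$$\|T^{(1)}\cdots T^{(n)}\|_s\le n^s\sum_i\|T^{(i)}\|_s\prod_{i'\ne i}\|T^{(i')}\|_0.\tag{3}$$
Taking $T'=a$ and $k=0$ in (2) gives the coefficients of the wave obtained by applying $T$ to the wave $a$. So the same bounds hold for that operation. Also $\|DT\|_s\le C\|T\|_{s+1}$ and $\|\nabla a\|_s\le C\|a\|_{s+1}$.

**Inverses.** Suppose $T=PTP$ and $\|T\|_0\le\frac12$. The Neumann series inverts $P+T$ on functions of zero $x$-mean, and (3) gives
$$\|(P+T)^{-1}\|_s\le C_s(1+\|T\|_s).\tag{4}$$
The same bound holds for $(1+a)^{-1}$ when $a$ is a wave with $\|a\|_0\le\frac12$.

**Composition.** Let $F$ be a fixed wave. Let $X=x+h$, where $h$ is an $\mathbb R^2$-valued wave with $\|h\|_0\le1$. Compositions are always taken in $x$, at fixed $\varphi$. Then $F\circ X$ is a wave, and for integers $s\ge0$,
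$$\|F\circ X\|_s\le C_{s,F}(1+\|h\|_{s+\nu+1}).\tag{5}$$

To see this, let $n=s+\nu+1$ and differentiate $\breve F(\theta-\pi\breve h(\theta))$ at most $n$ times. Each term is a derivative of $\breve F$, evaluated at $\theta-\pi\breve h$, times derivatives of $\breve h$ of orders $n_i$ with $\sum n_i\le n$. Hölder's inequality gives $\|h\|_{n_i}\le\|h\|_n^{n_i/n}$. So at each $\theta$ the term has $|\cdot|_{\mathcal O}$-norm at most $C_{n,F}(1+\|h\|_n)$. Integration by parts bounds the $\ell$-th Fourier coefficient by $C_{n,F}(1+|\ell|)^{-n}(1+\|h\|_n)$, and summing gives (5).

## 3. The Lagrangian system

Put $v=\lambda w$, $\varepsilon=\lambda^{\alpha-2}$ and $b=\beta/\lambda$. The equation to be solved becomes
$$Dw+\{Gw,\;w+bx_2\}=\varepsilon f,\tag{6}$$
with $\varepsilon$ and $b$ small.

Our unknown is a triple $y=(h,\psi,V)$, with all norms finite, where:

- $h$ is an $\mathbb R^2$-valued wave, and $X=x+h$ will be the particle map;
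- $\psi$ is a real wave, which will be the stream function composed with $X$;
- $V=PVP$ is an operator, and $U=P+V$ will be the Floquet transformation.

Let $\sigma=\nu+2\ge4$. We work in the ball $\mathcal B=\{\|y\|_\sigma\le r_0\}$ and assume $\varepsilon,|b|\le r_0$, for a small constant $r_0$.

For $y\in\mathcal B$, each $X(\varphi,\cdot)$ is a diffeomorphism of $\mathbb T^2$. The map $(\varphi,x)\mapsto(\varphi,X)$ commutes with the translations $(\varphi,x)\mapsto(\varphi+\pi z,x+z)$, whose smooth invariants are the waves. So composition with $X^{\pm1}$ preserves waves.

Write $M=\partial_xX$, $J=\det M$, $\operatorname{adj}M=JM^{-1}$, and
$$A=-\operatorname{div}(JM^{-1}M^{-\top}\nabla\,\cdot\,).$$
The usual change of variables formulas are
$$\begin{gathered}A(a\circ X)=-J\,(\Delta a)\circ X,\qquad \{a\circ X,a'\circ X\}=J\,\{a,a'\}\circ X,\\ \nabla^\perp(a\circ X)=\operatorname{adj}M\,(\nabla^\perp a)\circ X.\end{gathered}\tag{7}$$
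With $\rho=A\psi$, define the errors in the particle equation and in the vorticity equation:
$$E=\operatorname{adj}M\;DX-\nabla^\perp\psi,\qquad g=D\rho+b\{\psi,X_2\}-\varepsilon J\,f\circ X.\tag{8}$$

The multipliers $\nabla G$ and $\nabla^2G$ are bounded, so $\|AG-P\|_0\le C\|h\|_2\le\frac12$. Also $AG=P(AG)P$. Thus (4) defines $A^{-1}:=G(AG)^{-1}$, a real operator with $AA^{-1}=P$. Set
$$K\eta=\{A^{-1}\eta,\;\rho+bX_2\}=c\cdot\nabla A^{-1}\eta,\qquad c=-\nabla^\perp(\rho+bX_2).\tag{9}$$
Since $\operatorname{div}c=0$, we have $K=PKP$. Finally, define a multiplier $\mu$ and the error in the Floquet equation:
$$\mu=\langle U\rangle^{-1}\langle KU\rangle,\qquad R=DU+KU-U\mu.\tag{10}$$
By this choice of $\mu$, we have $\langle R\rangle=0$ for every $y$.

We shall solve $\mathcal F(y):=(E,g,R)=0$. A dot denotes the derivative in a direction $\dot y=(\dot h,\dot\psi,\dot V)$.

**Lemma 1.** *If $r_0$ is small enough, the following hold for $y\in\mathcal B$.*

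*(i) $\mu(0)=0$, and $|\mu(k)|_{\mathcal O}\le 1/(4|k|)$ for $k\ne0$.*

*(ii) $\|\mathcal F'(y)\dot y\|_0\le C\|\dot y\|_\sigma$. If also $y+\dot y\in\mathcal B$, then*
$$\|\mathcal F(y+\dot y)-\mathcal F(y)-\mathcal F'(y)\dot y\|_0\le C\|\dot y\|_\sigma^2.$$

*Proof.* (i) Since $\mu=P\mu P$, we have $\mu(0)=0$. Let $T=(AG)^{-1}U$. Then $\|T\|_0\le3$, $\|\langle U\rangle^{-1}\|_0\le2$ and $\|c\|_1\le Cr_0$. By (2),
$$\langle KU\rangle(k)=\sum_{\ell:\;k+j_\ell\ne0}i\,c_{-\ell}\cdot\frac{k+j_\ell}{|k+j_\ell|^2}\;T_\ell(k).$$
In each term $|k|\le C(1+|\ell|)\,|k+j_\ell|$. Hence $|k|\,|\mu(k)|_{\mathcal O}\le Cr_0\le\frac14$.

(ii) Expand (8)–(10) by Leibniz's rule. Then $\mathcal F$ is built from derivatives of $y$ of order at most three, from $f\circ X$, and from fixed bounded multipliers. The operations are finitely many sums, products, averages and Neumann inversions in the Banach algebra with norm $\|\cdot\|_0$. They have bounded first and second derivatives on the sets concerned.

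The first two derivatives of $f\circ X$ are $((\nabla f)\circ X)\cdot\dot h$ and $((\nabla^2f)\circ X)[\dot h,\dot h]$, which are controlled by (5) with $s=0$. Now apply Taylor's formula with integral remainder. ∎

**Lemma 2.** *(i) The wave $g$ has zero $x$-mean. Moreover $\langle E\rangle=0$, $\langle J\rangle=1$ and $DJ=\operatorname{div}E$.*

*(ii) Let $\xi$ and $\phi$ be real waves, vector-valued and scalar respectively, and let $W=PWP$. In the direction $\dot y=(M\xi,\ \phi+\xi\cdot\nabla\psi,\ UW)$,*
$$\begin{aligned}
\dot E&=JD\xi-\nabla^\perp\phi+\xi\cdot\nabla E+\operatorname{adj}(\partial_x\xi)E,\\
\dot g&=D(A\phi)+b\{\phi,X_2\}+\operatorname{div}(\rho D\xi)+\operatorname{div}(g\xi),\\
\dot R&=\dot KU+RW+U(DW+\mu W-W\mu-\dot\mu).
\end{aligned}\tag{11}$$

*Proof.* (i) Both $\rho$ and $\{\psi,X_2\}$ are divergences, and $\int J\,f\circ X\,dx=\int f\,dx=0$. The same change of variables gives $\langle J\rangle=1$. Next,
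$$E=(DX_2)\nabla^\perp X_1-(DX_1)\nabla^\perp X_2-\nabla^\perp\psi .$$
Its divergence is $D\{X_1,X_2\}=DJ$. The terms linear in $(h,\psi)$ have zero average. The quadratic terms cancel on average, since $\langle Dh_2\,\partial_ih_1\rangle=\langle Dh_1\,\partial_ih_2\rangle$ by integration by parts.

(ii) The terms containing $\phi$ are immediate, because $E$ and $g$ are affine in $\psi$. For the terms containing $\xi$, relabel the particles: replace $(X,\psi)$ by $(X\circ Y,\psi\circ Y)$, where $Y=x+t\xi$. This curve has tangent $(M\xi,\xi\cdot\nabla\psi)$ at $t=0$. By the chain rule and (7), $E$ is replaced by
$$\operatorname{adj}(\partial_xY)\,\big(E\circ Y+(J\circ Y)\,DY\big).$$
Differentiating at $t=0$ gives $\dot E$, since $\operatorname{adj}$ is linear on $2\times2$ matrices.

Relabeling leaves $\psi\circ X^{-1}$ unchanged. So by (7), each of $a=\rho$, $\{\psi,X_2\}$, $Jf\circ X$ is replaced by $\det(\partial_xY)\,a\circ Y$, whose derivative at $t=0$ is $\operatorname{div}(a\xi)$. The contribution to $\dot g$ is therefore
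$$D\operatorname{div}(\rho\xi)+\operatorname{div}\big((g-D\rho)\xi\big)=\operatorname{div}(\rho D\xi)+\operatorname{div}(g\xi).$$

For $\dot R$, differentiate (10) with $\dot U=UW$ and substitute $DU+KU=R+U\mu$. ∎

## 4. Small divisors

For $\ell\ne0$ and $k\in\mathbb Z^2$ let
$$d_\ell(k)=i\omega\cdot\ell+\mu(k+j_\ell)-\mu(k).$$
By (2), the map $W\mapsto DW+\mu W-W\mu$ multiplies $W_\ell(k)$ by $d_\ell(k)$. On waves, $D+\mu$ multiplies the $\ell$-th coefficient by $d_\ell(0)$.

Given $y\in\mathcal B$ and $N\ge1$, put $\vartheta_\ell=N^{-1}(1+|\ell|)^{-\nu-1}$ and define the compact set
$$\mathcal O_+=\{\omega\in\mathcal O:\ |\omega\cdot\ell|\ge2\vartheta_\ell\ \text{ and }\ |d_\ell(k)|\ge\vartheta_\ell^3\ \text{ for all }\ell\ne0,\ k\in\mathbb Z^2\}.\tag{12}$$

**Lemma 3.** *We have $|\mathcal O\setminus\mathcal O_+|\le C/N$, and*
$$|1/(\omega\cdot\ell)|_{\mathcal O_+}+|1/d_\ell(k)|_{\mathcal O_+}\le CN^6(1+|\ell|)^{6\nu+7}.$$

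*Proof.* Fix $\ell\ne0$. The first condition in (12) removes measure at most $C\vartheta_\ell$. Where it holds, Lemma 1(i) gives the second condition whenever $|k|\ge1/\vartheta_\ell$ and $|k+j_\ell|\ge1/\vartheta_\ell$. At most $C\vartheta_\ell^{-2}$ values of $k$ remain.

For each of them, $\mu(k+j_\ell)-\mu(k)$ is $\frac12$-Lipschitz in $\omega$. So if $\omega-\omega'$ is parallel to $\ell$, then
$$|d_\ell(k;\omega)-d_\ell(k;\omega')|\ge\tfrac12|\omega-\omega'|.$$
The set where $|d_\ell(k)|<\vartheta_\ell^3$ therefore meets each line parallel to $\ell$ in a set of diameter at most $4\vartheta_\ell^3$. By Fubini's theorem its measure is at most $C\vartheta_\ell^3$. The total measure removed is at most $C\sum_\ell\vartheta_\ell\le C/N$.

The last assertion follows from $\operatorname{Lip}(1/d)\le\operatorname{Lip}(d)/\inf|d|^2$. ∎

## 5. The Newton step

Let $y$ have degree at most $N$, with $\|y\|_\sigma\le r_0/2$. We work on $\mathcal O_+$. Let $D^{-1}$ and $(D+\mu)^{-1}$ denote the inverses on waves of zero average. Define, in order,
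$$\begin{gathered}
q=\operatorname{div}(\rho E)-g,\qquad \zeta=(D+\mu)^{-1}U^{-1}q,\qquad \phi=A^{-1}\operatorname{Re}(U\zeta),\\
\xi=D^{-1}(\nabla^\perp\phi-E),\qquad \dot h=M\xi,\qquad \dot\psi=\phi+\xi\cdot\nabla\psi .
\end{gathered}\tag{13}$$
These are well defined by Lemma 2(i): $q$ and $U^{-1}q$ have zero $x$-mean, and $\langle E\rangle=0$.

The operator $K$ depends only on $(h,\psi)$, so $\dot K$ is now determined. Continue with
$$Z=U^{-1}(R+\dot KU),\qquad W_0=0,\quad W_\ell(k)=-\frac{Z_\ell(k)}{d_\ell(k)}\ \ (\ell\ne0),\qquad \dot V=UW.\tag{14}$$
Here $W=PWP$, because $Z=PZP$.

This correction cancels the error up to quadratic terms:
$$\begin{aligned}
E+\dot E&=(J-1)D\xi+\xi\cdot\nabla E+\operatorname{adj}(\partial_x\xi)E,\qquad J-1=D^{-1}\operatorname{div}E,\\
g+\dot g&=\operatorname{Re}(R\zeta)+\operatorname{div}(g\xi),\\
R+\dot R&=RW-U\langle U\rangle^{-1}\langle RW\rangle .
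\end{aligned}\tag{15}$$

The first line follows directly from Lemma 2.

For the second, note that $\operatorname{div}(\rho D\xi)=\{\phi,\rho\}-\operatorname{div}(\rho E)$. So (11) and (9) give
$$g+\dot g=(D+K)\operatorname{Re}(U\zeta)-q+\operatorname{div}(g\xi).$$
Now $(D+K)(U\zeta)=R\zeta+U(D+\mu)\zeta=R\zeta+q$, and both $K$ and $q$ are real.

For the third, (11) and (14) give $R+\dot R=RW+U(\langle Z\rangle-\dot\mu)$. The left side has zero average, because $\langle R\rangle=0$ for all $y$. Hence $\langle Z\rangle-\dot\mu=-\langle U\rangle^{-1}\langle RW\rangle$.

Put $N_+=N^{3/2}$, let $\Pi$ be the truncation to degree $N_+$, and set
$$y_+=y+\Pi\dot y .$$

**Proposition 4.** *There are $m_0=m_0(\nu)\ge2\sigma$ and thresholds $N_*(m)$ with the following property. If an integer $m\ge m_0$ satisfies $N\ge N_*(m)$ and $\|\mathcal F(y)\|_0\le N^{-m}$, then on $\mathcal O_+$*
$$\|y_+-y\|_{m/2}\le N^{-2},\qquad \|\mathcal F(y_+)\|_0\le N_+^{-m-1}.$$

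Note that $y_+$ and $\mathcal O_+$ do not depend on $m$.

*Proof.* Let $\delta=N^{-m}$. For a number $t>0$, write $T\prec t$ if
$$\|T\|_s\le C_{s,m}\,N^{s+p}\,t\qquad\text{for all }s\ge0.$$
The exponent $p$ may change from one use to the next, but it depends **only on $\nu$**, and not on $s$ or $m$. It suffices to check integer $s$.

By (3), $T\prec t$ and $T'\prec t'$ imply $TT'\prec tt'$. The relation $T\prec t$ is preserved by sums, averages and derivatives. By Lemma 3 it is also preserved by division of the coefficients by $\omega\cdot\ell$ or $d_\ell(k)$. We use these rules a fixed finite number of times.

Since $y\in\mathcal B$ has degree at most $N$, we have $y\prec1$. By (4) and (5),
$$J^{-1},\quad (AG)^{-1},\quad U^{-1},\quad \langle U\rangle^{-1},\quad f\circ X\ \prec\ 1 .$$
Hence $\rho,\ A^{-1},\ K,\ \mu,\ \mathcal F(y)\prec1$. Hölder's inequality now gives
$$\|\mathcal F(y)\|_s\le\|\mathcal F(y)\|_0^{1-1/m}\,\|\mathcal F(y)\|_{ms}^{1/m}\le C_{s,m}N^{1-m}N^{s+p}.$$
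That is, $E,g,R\prec\delta$.

It follows that $J-1$ and all the quantities defined in (13) are $\prec\delta$. So is
$$\dot K=\big(\dot c\cdot\nabla G-K\,\dot AG\big)(AG)^{-1},$$
because $\dot c$ and $\dot AG$ are linear in derivatives of $(\dot h,\dot\psi)$, with all other factors $\prec1$. Then (14) gives $Z,W,\dot V\prec\delta$.

In (15), each term of $E+\dot E$, $g+\dot g$ and $R+\dot R$ contains two factors that are $\prec\delta$. Therefore
$$\dot y\prec\delta,\qquad \mathcal F(y)+\mathcal F'(y)\dot y\prec\delta^2 .$$
Fix an integer $p=p(\nu)\ge0$ valid for both relations, and let $m_0=4(\sigma+p+1)$.

For $m\ge m_0$ and $N$ large,
$$\|\Pi\dot y\|_{m/2}\le C_mN^{p-m/2}\le N^{-2}\le r_0/2 .$$
This is the first claim, and it shows that $y_+\in\mathcal B$. The truncation error satisfies
$$\|\dot y-\Pi\dot y\|_\sigma\le N_+^{-2m}\|\dot y\|_{\sigma+2m}\le C_mN^{\sigma+p-2m}.$$
By Lemma 1(ii),
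$$\|\mathcal F(y_+)\|_0\le\|\mathcal F(y)+\mathcal F'(y)\dot y\|_0+C\|\dot y-\Pi\dot y\|_\sigma+C\|\dot y\|_\sigma^2\le C_mN^{2\sigma+2p-2m}.$$
Since $2\sigma+2p-2m<-\frac32(m+1)$, the second claim holds for $N$ large. ∎

## 6. Proof of the theorem

From now on $s$ is the index in the theorem, and constants may also depend on $s,\alpha,\beta$.

### Convergence

Fix an integer $m\ge\max(m_0,\,2s+4\nu+14)$ and put $\kappa=(2-\alpha)/(m+1)$. The assumption $\lambda^{-\kappa}\le\gamma\le\gamma_0$ gives $\varepsilon\le\gamma^{m+1}$. Since $\alpha>1$, we also have $|b|\le|\beta|\varepsilon$. We take $\gamma_0$ small.

Start from $y_0=0$, $\mathcal O_0=\Omega$ and $N_0=1/\gamma$. At $y=0$ the operator $K=b\,\partial_1G$ is a multiplier, so $\mu=K$ and $\mathcal F(0)=(0,-\varepsilon f,0)$. Thus $\|\mathcal F(y_0)\|_0\le N_0^{-m}$.

Apply the Newton step repeatedly, with $N_{n+1}=N_n^{3/2}$. By Proposition 4 we obtain $y_n$, of degree at most $N_n$, on decreasing compact sets $\mathcal O_n$, with
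$$\|\mathcal F(y_n)\|_0\le N_n^{-m},\qquad \|y_n\|_{m/2}\le\sum_{i<n}N_i^{-2}\le2\gamma^2\le r_0/2 .$$
Let $\Omega_{\lambda,\gamma}=\bigcap_n\mathcal O_n$. By Lemma 3,
$$|\Omega\setminus\Omega_{\lambda,\gamma}|\le C\sum_nN_n^{-1}\le C\gamma .$$

Suppose that, for some integer $m'\ge m$, we have $\|\mathcal F(y_n)\|_0\le N_n^{-m'}$ for all large $n$. Proposition 4 then gives the same statement for $m'+1$, together with $\|y_{n+1}-y_n\|_{m'/2}\le N_n^{-2}$ for all large $n$. By induction on $m'$, the sequence $y_n$ converges on $\Omega_{\lambda,\gamma}$ in every norm. Its limit satisfies
$$\mathcal F(y)=0,\qquad\|y\|_{m/2}\le2\gamma^2 .$$

### Proof of (a)

Fix $\omega\in\Omega_{\lambda,\gamma}$ and put $\tau=\nu+1$. By (12) at the first step,
$$|\omega\cdot\ell|\ge2\gamma(1+|\ell|)^{-\tau}\qquad(\ell\ne0).\tag{16}$$
Since $E=0$, Lemma 2(i) gives $DJ=0$, and hence $J=1$.

Let $w=-\Delta(\psi\circ X^{-1})$. This is a real wave of zero $x$-mean, and $\nabla Gw=\nabla(\psi\circ X^{-1})$. By (7), we have $\rho=w\circ X$, and $E=0$ reads $DX=(\nabla^\perp Gw)\circ X$. Therefore
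$$D\rho=(Dw+\{Gw,w\})\circ X,\qquad \{\psi,X_2\}=\{Gw,x_2\}\circ X .$$
So $g=0$ is equation (6) composed with $X$, and $v=\lambda w$ gives a solution of (1).

Let $n=\lceil s\rceil+2\tau+2$, so that $n+2\le m/2$. We have $\|\rho\|_n\le C\gamma^2$, and the inverse of $(\varphi,x)\mapsto(\varphi,X)$ has bounded derivatives up to order $n$. Hence $\|w\|_{C^n}\le C\gamma^2$. Use (16), equation (6), the algebra property of $H^{s+\tau}(\mathbb T^{\nu+2})$, and interpolation:
$$\begin{aligned}
\gamma\|w\|_{H^s}\le C\|Dw\|_{H^{s+\tau}}&\le C\big(\varepsilon+\|w\|_{H^{s+\tau+1}}^2\big)\\
&\le C\big(\varepsilon+\|w\|_{H^s}\|w\|_{H^{s+2\tau+2}}\big)\le C\varepsilon+C\gamma^2\|w\|_{H^s}.
\end{aligned}$$
For small $\gamma_0$ this gives $\|w\|_{H^s}\le C\varepsilon/\gamma$. In the other direction, (6) gives
$$\varepsilon\|f\|_{L^2}\le\|Dw\|_{L^2}+\|\nabla Gw\|_{L^2}\big(\|\nabla w\|_{L^\infty}+|b|\big)\le C\|w\|_{H^s}.$$
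Multiplying both bounds by $\lambda$ proves (a).

### Proof of (b)

The linearized equation, for $\eta$ of zero mean, is
$$\partial_t\eta+\{Gv,\eta\}+\{G\eta,\;v+\beta x_2\}=0,$$
with coefficients evaluated at $\varphi=\lambda\omega t$. Let $\tilde\eta=\eta\circ X$, which has zero mean because $J=1$.

By (7), $A((G\eta)\circ X)=\tilde\eta$. Since $A$ is elliptic and in divergence form, $(G\eta)\circ X-A^{-1}\tilde\eta$ is constant in $x$. Also $\partial_tX=(\nabla^\perp Gv)\circ X$. So by (7) and (9) the equation becomes
$$\partial_t\tilde\eta+\lambda K\tilde\eta=0 .$$
Since $R=0$, the substitution $\tilde\eta=U\zeta$ turns this into $\partial_t\zeta+\lambda\mu\zeta=0$.

Thus $\Phi\zeta=(U\zeta)\circ X^{-1}$, and $\Phi^{\pm1}$ map waves to waves. Multiplication by $e_\ell$ has norm at most $C_r(1+|\ell|)^r$ on $H^r(\mathbb T^2)$. So $U(\varphi)^{\pm1}$ has norm at most $C_r\|U^{\pm1}\|_r<\infty$ on $H^r_0$. Composition with the smooth area-preserving maps $X(\varphi,\cdot)^{\pm1}$ is also bounded on $H_0^r$, uniformly in $\varphi$. This proves (b).

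### Proof of (c)

Call a wave or an operator *even* if all its coefficients $T_\ell(k)$ are real, and *odd* if they are all purely imaginary. For real waves this is the usual parity in $(\varphi,x)$.

By (2), parities multiply in the usual way. Derivatives reverse parity. The operators $P$ and $G$ are even, and so are inverses of even elements. Averaging, truncation and taking the real part of a wave preserve parity.

Let $f$ be even. Suppose that $h,\psi$ are odd and $V$ is even, as is the case for $y_0=0$. Then:

- $M$, $J$, $AG$, $f\circ X$, $c$, $U$, $E$ and $g$ are even.
- $\rho$, $K$, $\mu$ and $R$ are odd. In particular, all $d_\ell(k)$ are purely imaginary.
- In (13), $q$ is even, so $\zeta,\phi,\xi,\dot h,\dot\psi$ are odd.
- In (14), $\dot K$ and $Z$ are odd, so $W$ and $\dot V$ are even.

Hence every $y_n$, and the limit $y$, has these parities. So $v=\lambda\,\rho\circ X^{-1}$ is odd, and every $\mu(k)$ is purely imaginary. The Floquet exponents on traveling waves, $\lambda(i\omega\cdot\ell+\mu(j_\ell))$, are then purely imaginary. Finally, $e^{-\lambda t\mu}$ is an isometry of each $H^r_0$, and (b) gives the uniform bound on $\eta(t)$. ∎
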